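\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\val}{val}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\sEnd}{\underline{\mathrm{End}}}
\newcommand{\smod}{\underline{\mathrm{mod}}\,}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Classification of Brauer graph algebras under stable equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\small{\bf Abstract:} Li, Chen, Liu and Xing recently showed that Brauer graph algebras which are stably equivalent of Morita type are derived equivalent. We remove the Morita type hypothesis and allow the second algebra to be arbitrary. Over an algebraically closed field of any characteristic, let $A\not\cong k[x]/(x^2)$ be a Brauer graph algebra. Then every algebra without semisimple summands which is stably equivalent to $A$ is derived equivalent to $A$, and its basic algebra is a Brauer graph algebra. We also prove that connected self-injective special biserial algebras with nonzero radical square are closed under stable equivalence, up to Morita equivalence and semisimple summands. As an application, we determine the orbits of all simple-images over a Brauer graph algebra.}

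\section{Introduction}

Brauer graph algebras are the symmetric special biserial algebras \cite{Ro,Sch}. Those of finite representation type are the Brauer tree algebras, whose stable equivalences are well understood: a basic symmetric algebra without semisimple summands which is stably equivalent to a Brauer tree algebra is a Brauer tree algebra \cite{GR}, and the two algebras are derived equivalent \cite{Ri1}. For general Brauer graph algebras the derived picture is complete. The class is closed under derived equivalence by Antipov and Zvonareva \cite{AZ2}, and Opper and Zvonareva \cite{OZ} determined the derived equivalence classes.

An arbitrary stable equivalence is harder to handle, since it need not be given by bimodules and is not assumed to be a triangle functor. Pogorza\l y \cite{P} claimed that algebras stably equivalent to self-injective special biserial algebras are stably biserial, and that stably biserial algebras are special biserial. The second claim was disproved in \cite{AIP}. The first was proved in \cite{AZ1}, apart from the case of radical square zero, together with the invariance of the number of simple modules. Antipov \cite{A} recovered much of the combinatorial data of a Brauer graph from the triangulated stable category, but not the multiplicities of its vertices. For symmetric algebras of domestic type, see \cite{ZZ}.

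The closest results to ours are in two recent papers. Chen, Li, Liu and Xing \cite[Theorem 1.1]{CLLX} prove that a basic \emph{symmetric} algebra without semisimple summands which is stably equivalent to a Brauer graph algebra is a Brauer graph algebra. They leave open whether, outside radical square zero, a Brauer graph algebra can be stably equivalent to a non-symmetric algebra. Li, Chen, Liu and Xing \cite[Theorem 1.1]{LCLX} prove that Brauer graph algebras which are stably equivalent \emph{of Morita type} are derived equivalent. They read off the multiplicities from quotients of the center, and the invariance of these quotients uses the Morita type hypothesis. Our main result needs neither hypothesis.

\begin{Thm}\textnormal{(see Theorem~\ref{thm:main} and Corollary~\ref{cor:two})}\label{intro:main}
Let $A\not\cong k[x]/(x^2)$ be the Brauer graph algebra of a Brauer graph $\Gamma$ over an algebraically closed field $k$, and let $B$ be a finite-dimensional $k$-algebra without semisimple summands. The following are equivalent:
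\begin{enumerate}
\item[(a)] $A$ and $B$ are stably equivalent;
\item[(b)] $A$ and $B$ are stably equivalent of Morita type;
\item[(c)] $A$ and $B$ are derived equivalent.
\end{enumerate}
In this case $B$ is symmetric and is Morita equivalent to the algebra of a Brauer graph $\Gamma'$ such that:
\begin{enumerate}
\item the numbers of vertices, edges and faces of $\Gamma$ and $\Gamma'$ agree;
\item their multi-sets of perimeters of faces agree;
\item their multi-sets of multiplicities of vertices agree;
\item $\Gamma$ is bipartite if and only if $\Gamma'$ is bipartite.
\end{enumerate}
Moreover, any two stably equivalent Brauer graph algebras are derived equivalent.
\end{Thm}

The remaining restrictions are necessary. The stable category does not see semisimple summands, and $k[x]/(x^2)$ is stably equivalent to the path algebra of $\cdot\to\cdot$.

The first step of the proof does not use symmetry. It establishes the closure property that would have followed from the claims of \cite{P}, and replaces ``stably biserial'' by ``special biserial'' in \cite[Theorem 1]{AZ1}.

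\begin{Thm}\textnormal{(see Theorem~\ref{thm:closure})}\label{intro:closure}
Let $A$ be a connected self-injective special biserial algebra with $\rad^2(A)\neq0$. Every basic algebra without semisimple summands which is stably equivalent to $A$ is self-injective and special biserial.
\end{Thm}

The method is as follows. The uniserial modules $W_h$ along the Green walks of $A$ detect the two ends of every string module. We transport them to $B$ and show that the differentials in their projective resolutions generate the radical of $B$. This gives a special biserial presentation of $B$ adapted to the given equivalence, in which no deformed loops occur, even in characteristic $2$. The action of the syzygy functor on band modules then removes the scalars from the relations. Finally, by following the ends of string modules in a universal grading, we recover the orbifold fundamental group of the Brauer graph, and with it the multiplicities. The derived equivalence itself comes from \cite{OZ}. The proofs do not rely on the results of \cite{A,AZ1,AZ2,CLLX,LCLX}.

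As an application, we extend the description of orbits in \cite[Section 4]{LCLX} from simple-images of Morita type to all simple-images.

\begin{Prop}\textnormal{(see Proposition~\ref{prop:orbits})}
Let $A\not\cong k[x]/(x^2)$ be a Brauer graph algebra. The orbits of simple-images over $A$ under stable auto-equivalences correspond bijectively to the isomorphism classes of Brauer graph algebras derived equivalent to $A$. Each orbit contains a liftable simple-image.
\end{Prop}

Section~\ref{sec:prelim} collects the facts we need on Brauer graph algebras and stable equivalences. Theorem~\ref{intro:closure} is proved in Section~\ref{sec:closure} and Theorem~\ref{intro:main} in Section~\ref{sec:class}. Section~\ref{sec:remarks} treats simple-images.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is algebraically closed, algebras are finite-dimensional over $k$, and modules are finite-dimensional right modules. Paths are composed from left to right. We write $\smod A$ for the stable category, $\Omega$ for the syzygy functor and $\tau$ for the Auslander--Reiten translation. A \emph{stable equivalence} is any equivalence of stable categories. It is automatically additive, and we never need it to be $k$-linear. Unless stated otherwise, objects of $\smod A$ are represented by modules without projective summands.

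\subsection{Brauer graph algebras}\label{subsec:BGA}

A \emph{ribbon graph} $\Gamma=(H,\iota,\rho)$ consists of a finite set $H$ of half-edges, a fixed-point-free involution $\iota$ of $H$ and a permutation $\rho$ of $H$. The sets $V(\Gamma)$ of vertices and $E(\Gamma)$ of edges are the sets of orbits of $\rho$ and of $\iota$, respectively. We write $r(h)$ and $\bar h$ for the vertex and the edge of $h$, and $\val(v)$ for the number of half-edges at $v$. The \emph{faces} are the orbits of $\varphi=\iota\rho$, and the \emph{perimeter} of a face is its cardinality. A \emph{Brauer graph} is a connected ribbon graph with a multiplicity function $m:V(\Gamma)\to\mathbb Z_{>0}$.

The quiver $Q_\Gamma$ has vertex set $E(\Gamma)$ and an arrow $a_h:\bar h\to\overline{\rho h}=\overline{\varphi h}$ for each $h\in H$. Put
\[
N(h)=m(r(h))\val(r(h)),\qquad \omega_h=a_ha_{\rho h}\cdots a_{\rho^{N(h)-1}h}.
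\]
The \emph{Brauer graph algebra} of $\Gamma$ is
\[
A_\Gamma=kQ_\Gamma/(a_ha_{\varphi h},\ \omega_h-\omega_{\iota h}\mid h\in H).
\]
As in \cite{OZ}, we keep the arrows with $N(h)=1$, so the ideal need not be admissible. The algebra $A_\Gamma$ is connected and symmetric, and $\omega_h$ spans the socle of the indecomposable projective module at $\bar h$. We have $\rad^2(A_\Gamma)\ne0$ unless $A_\Gamma\cong k[x]/(x^2)$.

\begin{Thm}\textnormal{(\cite[Theorem 7.12]{OZ})}\label{thm:OZ}
Let $\Gamma$ and $\Gamma'$ be Brauer graphs with at least two edges. Then $A_\Gamma$ and $A_{\Gamma'}$ are derived equivalent if and only if conditions \textup{(1)--(4)} of Theorem~\ref{intro:main} hold.
\end{Thm}

\subsection{Strings and bands}

An algebra $kQ/I$ with $I$ admissible is \emph{special biserial} if at most two arrows start and at most two arrows end at each vertex, and if for each arrow $\alpha$ there is at most one arrow $\beta$ with $\alpha\beta\notin I$ and at most one arrow $\gamma$ with $\gamma\alpha\notin I$. It is a \emph{string algebra} if moreover $I$ is generated by paths.

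Over a string algebra, a string $c$ defines a module $M(c)$. A cyclic string $b$ and a matrix $\lambda\in\mathrm{GL}_n(k)$ define a module $M(b,\lambda)$, in which the letters of $b$ act by isomorphisms between copies of $k^n$, with monodromy $\lambda$ along $b$. It is a \emph{band module} if $b$ is not a proper power and $\lambda$ is conjugate to a Jordan block.

\begin{Thm}\textnormal{(\cite[Section 3]{BR}; see also \cite{WW})}\label{thm:BR}
The indecomposable modules over a string algebra are the string modules and the band modules. Band modules are fixed by $\tau$. Two band modules $M(b,\lambda)$ and $M(b',\lambda')$ are isomorphic if and only if either $b'$ is a rotation of $b$ and $\lambda'$ is conjugate to $\lambda$, or $b'$ is a rotation of $b^{-1}$ and $\lambda'$ is conjugate to $\lambda^{-1}$.
\end{Thm}

If $\Lambda$ is self-injective, its non-projective indecomposable modules are the indecomposable $\Lambda/\soc(\Lambda)$-modules. The two algebras have the same almost split sequences, apart from those ending in $P/\soc P$ with $P$ indecomposable projective \cite{ARS}.

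\subsection{Stable equivalences and their invariants}

Let $A$ be self-injective. A nonzero surjective or injective map between modules without projective summands is nonzero in $\smod A$. In particular, $\sHom_A(X,S)=\Hom_A(X,S)$ and $\sHom_A(S,X)=\Hom_A(S,X)$ if $S$ is simple and $X$ has no projective summand. If $A$ is connected and $\rad^2(A)\neq0$, then every indecomposable projective module has Loewy length at least $3$, and no almost split sequence has a projective middle term \cite[Section X.1]{ARS}.

The next lemma is essentially known; see \cite{Re} and \cite[Section X.1]{ARS}. We give the proof to make clear that it applies to an arbitrary equivalence of categories.

\begin{Lem}\label{lem:stable}
Let $A$ be a connected self-injective algebra with $\rad^2(A)\ne0$, let $B$ be an algebra without semisimple summands, and let $F:\smod A\to\smod B$ be an equivalence.
\begin{enumerate}
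\item $B$ is connected and self-injective, and $\rad^2(B)\neq0$.
\item $\dim_k\sHom_A(X,Y)=\dim_k\sHom_B(FX,FY)$ for all $X,Y$.
\item If $X\xrightarrow{u}Y\xrightarrow{v}Z\to\Omega^{-1}X$ is a triangle with $u$ right minimal, then there is a triangle $FX\xrightarrow{Fu}FY\xrightarrow{Fv}FZ\to\Omega^{-1}FX$. This applies whenever $X$ is indecomposable and $u\neq0$.
\item $F\tau X\cong\tau FX$ and $F\Omega X\cong\Omega FX$ for all $X$.
\end{enumerate}
\end{Lem}

\begin{proof}
Each indecomposable object $X$ of $\smod A$ has an Auslander--Reiten triangle
\begin{equation}\label{eq:AR}
X\xrightarrow{f}E\xrightarrow{f'}\tau^{-1}X\to\Omega^{-1}X
\end{equation}
with $E\ne0$. Hence in $\smod A$, and so in $\smod B$, every indecomposable object is the source of a nonzero morphism which is not a split monomorphism.

(1) Suppose that $I$ is an indecomposable injective non-projective $B$-module, and choose such a morphism $u:I\to Y$. As $\smod B$ is equivalent to a triangulated category, $u$ is a weak kernel of some $g:Y\to Z$. Adding a projective summand to $Y$, we may represent $g$ by a surjection, with kernel $j:K\to Y$. After changing the representative of $u$ by a map that factors through a projective module, we have $u=ja$ for some $a:I\to K$. Also $j=ub$ in $\smod B$ for some $b$. Thus $u=uba\neq0$ in $\smod B$. Since $I$ has a local endomorphism ring, $ba$ is an automorphism of $I$. So $u=ja$ is injective and therefore splits, a contradiction. Hence $B$ is self-injective.

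A block of $B$ with radical square zero would have a nonzero semisimple stable category, which the first paragraph excludes. In $\smod A$, every indecomposable object has a nonzero morphism to a simple module. Two simple modules with a non-split extension are linked by nonzero morphisms through its middle term, which is not projective. So $\smod A$ is not a product of two nonzero categories, and $B$ is connected.

(2) For indecomposable $X$, the dimension is the length over the local ring $\sEnd_A(X)$, whose residue field is $k$.

(3) In a triangle, $u$ is right minimal if and only if $v$ is left minimal. So $v$ is a left minimal weak cokernel of $u$. This property determines $v$ up to isomorphism, and $F$ preserves weak cokernels and minimality.

(4) The morphism $Ff$ is minimal left almost split, so (3) applied to \eqref{eq:AR} gives $F\tau^{-1}X\cong\tau^{-1}FX$. It also shows that the cone of $Ff'$ is $\Omega^{-1}FX$. Since $f'$ is right minimal, (3) identifies this cone with $F\Omega^{-1}X$.
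\end{proof}

\section{Self-injective special biserial algebras under stable equivalence}\label{sec:closure}

In this section $\Lambda$ is a basic connected self-injective algebra with $\rad^2(\Lambda)\neq0$.

\subsection{Frames}

The following notion is a variant of the presentations by $2$-regular quivers used in \cite{AZ2}.

\begin{Def}\label{def:frame}
A \emph{frame} of $\Lambda$ consists of
\begin{itemize}
\item a finite set $H$ with a fixed-point-free involution $\iota$ and a permutation $\varphi$;
\item a complete set of primitive orthogonal idempotents $e_h=e_{\iota h}$ of $\Lambda$, indexed by the orbits of $\iota$;
\item nonzero elements $a_h\in e_h\rad(\Lambda)e_{\varphi h}$ for $h\in H$,
\end{itemize}
such that
\begin{enumerate}
\item[(F1)] the classes of the $a_h$ span $\rad(\Lambda)/\rad^2(\Lambda)$;
\item[(F2)] $a_ha_{\varphi h}=0$ for all $h\in H$.
\end{enumerate}
\end{Def}

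Given a frame, put $\rho=\iota\varphi$. Then $a_ha_{h'}=0$ unless $h'=\rho h$. Set
\[
p_{h,0}=e_h,\qquad p_{h,j}=a_ha_{\rho h}\cdots a_{\rho^{j-1}h},\qquad W_h=e_h\Lambda/a_h\Lambda.
\]
Let $N(h)\ge1$ be the largest $j$ with $p_{h,j}\neq0$, and let $\omega_h=p_{h,N(h)}$. The arrows of a Brauer graph algebra $A_\Gamma\not\cong k[x]/(x^2)$ form its \emph{standard frame}, for which this notation agrees with that of Subsection~\ref{subsec:BGA}.

\begin{Lem}\label{lem:frame-sb}
The algebra $\Lambda$ has a frame if and only if it is special biserial.
\end{Lem}

\begin{proof}
Given a frame, choose among the $a_h$ a basis of $\rad(\Lambda)/\rad^2(\Lambda)$. The resulting presentation is special biserial.

Conversely, let $\Lambda=kQ/I$ be a special biserial presentation. The left and right socles coincide and lie in $\rad^2(\Lambda)$. So for each arrow $\alpha$ there is exactly one arrow $\rho(\alpha)$ with $\alpha\rho(\alpha)\ne0$, and exactly one arrow $\gamma$ with $\gamma\alpha\neq0$. Thus $\rho$ permutes the arrows, and each vertex has the same number, $1$ or $2$, of incoming and outgoing arrows.

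If this number is $1$ at the vertex $i$, then $e_i\Lambda$ is uniserial. Choose $s_i\in e_i\Lambda e_j$ spanning its socle. As $e_i\Lambda$ is the injective hull of the simple module at $j$, exactly one arrow ends at $j$, and the map $i\mapsto j$ is injective. Put $\rho(s_i)=s_j$. Let $H$ consist of the arrows and the elements $s_i$, let $\iota$ exchange the two members of $H$ starting at each vertex, and put $\varphi=\iota\rho$ and $a_h=h$. This is a frame.
\end{proof}

\begin{Lem}\label{lem:basis}
Fix a frame of $\Lambda$ and let $h\in H$.
\begin{enumerate}
\item $N(\rho h)=N(h)$, and $\omega_h=q_h\omega_{\iota h}$ for scalars $q_h\in k^*$ with $q_hq_{\iota h}=1$.
\item The elements $p_{h,j}$ with $1\le j\le N(h)$ and $p_{\iota h,j}$ with $0\le j<N(\iota h)$ form a basis of $e_h\Lambda$. In particular, $W_h$ is uniserial of length $N(\iota h)$ and is not projective.
\item The sequence $e_{\varphi^2h}\Lambda\xrightarrow{a_{\varphi h}\cdot}e_{\varphi h}\Lambda\xrightarrow{a_h\cdot}e_h\Lambda$ is exact. Hence $\Omega W_h=a_h\Lambda\cong W_{\varphi h}$.
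\end{enumerate}
\end{Lem}

\begin{proof}
By (F1) and (F2), the $p_{h,j}$ with $1\le j\le N(h)$ span $a_h\Lambda$. They are linearly independent, as one sees by multiplying a linear relation on the right so that its shortest term becomes $\omega_h$. Both $\omega_h$ and $\omega_{\iota h}$ span the simple socle of $e_h\Lambda$, so they are proportional. Therefore the elements in (2) span $e_h\Lambda$, and
\[
\dim e_h\Lambda\le N(h)+N(\iota h).
\]
On the other hand, the surjection $e_{\varphi h}\Lambda\to a_h\Lambda$ kills $a_{\varphi h}\Lambda$, so
\[
\dim e_{\varphi h}\Lambda\ge N(h)+N(\varphi h).
\]
Summing over $H$ shows that all these inequalities are equalities. This gives (2) and (3). Comparing the two expressions for $\dim e_{\varphi h}\Lambda$ gives $N(\iota\varphi h)=N(h)$.
\end{proof}

Part (3) is Green's walk \cite{G,Ro}. By (2), $\Lambda/\soc(\Lambda)$ is a string algebra. Its arrows are the $a_h$ with $N(h)\geq2$, and its nonzero paths are the $p_{h,j}$ with $j<N(h)$. String and band modules over $\Lambda$ always refer to this presentation. Each $P/\soc P$ is a string module, so band modules are fixed by $\tau_\Lambda$.

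\subsection{Ends of modules}

For a $\Lambda$-module $M$ put
\[
\Phi_h(M)=\sHom_\Lambda(W_h,M),\qquad \Phi(M)=\bigoplus_{h\in H}\Phi_h(M).
\]
The \emph{ends} of $M$ are the elements $h\in H$, counted with multiplicity $\dim\Phi_h(M)$.

\begin{Lem}\label{lem:formula}
Consider data as in Definition~\ref{def:frame} for which the sequences in Lemma~\ref{lem:basis}\textup{(3)} are exact. Condition \textup{(F1)} is not required. Then, naturally in $M$,
\begin{equation}\label{eq:Phi}
\Phi_h(M)\cong\{z\in Me_h\mid za_h=0\}/Ma_{\varphi^{-1}h}.
\end{equation}
Consequently
\begin{align}
\dim\Phi_h(M)&=\dim Me_h-\dim Ma_h-\dim Ma_{\varphi^{-1}h},\label{eq:dimh}\\
\dim\Phi(M)&=2\dim M-2\sum_{h\in H}\dim Ma_h.\label{eq:dim}
\end{align}
\end{Lem}

\begin{proof}
Evaluation at $e_h$ identifies $\Hom_\Lambda(W_h,M)$ with the numerator of \eqref{eq:Phi}. By exactness, left multiplication by $a_{\varphi^{-1}h}$ embeds $W_h$ in the injective module $e_{\varphi^{-1}h}\Lambda$. A map factors through a projective module if and only if it extends along this embedding, which gives the denominator.
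\end{proof}

The next two lemmas are close to earlier arguments. Antipov \cite{A} bounded by $2$ the dimension of the space of stable maps from a maximal uniserial module to a string module, and this bound is central in \cite{CLLX}. Maps from maximal uniserial modules to orthogonal stable bricks are studied in \cite[Section 3]{AZ1}, following \cite{P}.

\begin{Lem}\label{lem:ends}
Fix a frame of $\Lambda$. A string module has exactly two ends, and a band module has none. The simple top of $e_h\Lambda$ has ends $h$ and $\iota h$. The module $W_h$ has ends $h$ and $\rho^{N(\iota h)-1}\iota h$.
\end{Lem}

\begin{proof}
Let $z_0,\dots,z_n$ be the standard basis of a string module $M$. Give each $z_i\in Me_h$ two \emph{slots}, labelled $h$ and $\iota h$. A letter of the string expresses an equation $za_h=z'$ between adjacent basis vectors. We say that it \emph{occupies} the slot $h$ at $z$ and the slot $\varphi h$ at $z'$.

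Two consecutive letters occupy different slots at their common basis vector, because a string is reduced and contains neither $a_ha_{\varphi h}$ nor its inverse. So exactly two slots are free, one at $z_0$ and one at $z_n$ (both at $z_0$ if $n=0$). By \eqref{eq:Phi}, the basis vectors having a free slot labelled $h$ give a basis of $\Phi_h(M)$. The same reasoning applies to a band module, where no slot is free.

The last two assertions follow by inspection, using the basis $p_{\iota h,j}$, $0\le j<N(\iota h)$, of $W_h$.
\end{proof}

\begin{Lem}\label{lem:bricks}
Fix a frame of $\Lambda$. Let $M_1,\dots,M_t$ be pairwise non-isomorphic indecomposable objects of $\smod\Lambda$ such that every nonzero morphism $M_i\to M_j$ in $\smod\Lambda$ is invertible. Then $\sum_i\dim\Phi_h(M_i)\le1$ for all $h\in H$.
\end{Lem}

\begin{proof}
Otherwise two different free slots in the strings of the $M_i$ have the same label $h$. Reading the strings from these slots, we get strings $c$ and $c'$, with initial basis vectors $z_0$ and $z_0'$. We have $c\neq c'$: either $M(c)\not\cong M(c')$, or $c$ has positive length and $c'=c^{-1}$.

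Let $d$ be the longest common initial substring of $c$ and $c'$. A letter following $d$ in $c$ or $c'$ must occupy a prescribed slot $s$ at the last basis vector of $d$. This is the slot not occupied by the last letter of $d$, or $\iota h$ if $d$ is trivial. So such a letter is $a_s$ or $a_{\varphi^{-1}s}^{-1}$. After exchanging $c$ and $c'$ if necessary, the letter following $d$ is therefore direct or absent in $c$, and inverse or absent in $c'$.

We obtain a non-invertible map $M(c)\twoheadrightarrow M(d)\hookrightarrow M(c')$ sending $z_0$ to $z_0'$. It induces a nonzero map on $\Phi_h$, so it is nonzero in $\smod\Lambda$. This contradicts the hypothesis.
\end{proof}

\subsection{Transport of frames}

\begin{Thm}\label{thm:closure}
Let $A$ be a connected self-injective special biserial algebra with $\rad^2(A)\neq0$, with a frame $(H,\iota,\varphi,e_h,a_h)$. Let $B$ be a basic algebra without semisimple summands and $F:\smod A\to\smod B$ an equivalence. Then $B$ is self-injective and has a frame $(H,\iota',\varphi,e'_h,a'_h)$, with the same $H$ and $\varphi$, such that
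\[
FW_h\cong W'_h:=e_h'B/a'_hB\qquad\text{for all }h\in H.
\]
In particular, $B$ is special biserial, and $X$ and $FX$ have the same ends for every $X$.
\end{Thm}

\begin{proof}
By Lemma~\ref{lem:stable}, $B$ is connected and self-injective with $\rad^2(B)\neq0$. Fix a complete set $f_1,\dots,f_t$ of primitive orthogonal idempotents of $B$, with corresponding simple modules $S_i$. Put $M_i=F^{-1}S_i$ and $U_h=FW_h\neq0$. Then
\begin{equation}\label{eq:top}
\dim\Hom_B(U_h,S_i)=\dim\Phi_h(M_i).
\end{equation}

\medskip
{\it Step 1: Each $U_h$ has a simple top.}
The $M_i$ satisfy the hypothesis of Lemma~\ref{lem:bricks}, so this follows from \eqref{eq:top}. Write $S_{\pi(h)}$ for the top of $U_h$.

\medskip
{\it Step 2: Every fibre of $\pi:H\to\{1,\dots,t\}$ has two elements.}
By \eqref{eq:top}, $|\pi^{-1}(i)|=\dim\Phi(M_i)$. By Lemma~\ref{lem:ends} it suffices to show that $M_i$ is not a band module. If it were, then $\tau S_i\cong S_i$. The Auslander--Reiten formulas would give
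\[
\dim\Ext^1_B(S_i,S_j)=\dim\Ext_B^1(S_j,S_i)=\delta_{ij}\qquad\text{for all }j.
\]
The quiver of $B$ would then be a single loop, so $B$ would be representation-finite. This is impossible when $A$ has a band.

Let $\iota'$ be the involution whose orbits are the fibres of $\pi$, and put $e'_h=f_{\pi(h)}$.

\medskip
{\it Step 3: Construction of the $a'_h$.}
Choose projective covers $\theta_h:e'_hB\to U_h$. By Lemmas~\ref{lem:stable}(4) and~\ref{lem:basis}(3), $\ker\theta_h\cong U_{\varphi h}$. The composite
\[
e'_{\varphi h}B\xrightarrow{\theta_{\varphi h}}U_{\varphi h}\cong\ker\theta_h\subseteq e_h'B
\]
is left multiplication by a nonzero element $a'_h\in e'_h\rad(B)e'_{\varphi h}$. Its image is $a_h'B=\ker\theta_h$, and its kernel is $\ker\theta_{\varphi h}=a'_{\varphi h}B$. Thus (F2) holds, $U_h\cong W'_h$, and Lemma~\ref{lem:formula} applies to $B$. Write $\Phi'_h=\sHom_B(W'_h,-)$ and $\Phi'=\bigoplus_h\Phi'_h$. By Lemma~\ref{lem:stable}(2), $\dim\Phi'_h(FX)=\dim\Phi_h(X)$ for all $X$.

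\medskip
{\it Step 4: Condition \textup{(F1)} holds.}
Suppose not. Then there are $i,j$ and a nonzero linear form on $f_i(\rad(B)/\rad^2(B))f_j$ which vanishes on the classes of all $f_ia'_hf_j$. Extend it by zero on the other idempotent components to a form $\xi$ on $f_i\rad(B)$. The module $Y=f_iB/\ker\xi$ is indecomposable of dimension $2$ and is annihilated by every $a'_h$. Formula \eqref{eq:dim} gives $\dim\Phi'(Y)=4$. But $\dim\Phi'(Y)=\dim\Phi(F^{-1}Y)\le2$ by Lemma~\ref{lem:ends}, a contradiction.

\medskip
So $B$ has the required frame, and it is special biserial by Lemma~\ref{lem:frame-sb}.
\end{proof}

\section{Classification of Brauer graph algebras under stable equivalence}\label{sec:class}

Until the statement of Theorem~\ref{thm:main}, we fix the following data: a Brauer graph algebra $A=A_\Gamma\not\cong k[x]/(x^2)$ with its standard frame, a basic algebra $B$ without semisimple summands, and an equivalence $F:\smod A\to\smod B$. We give $B$ the frame of Theorem~\ref{thm:closure} and mark its data with a prime. In particular,
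\[
\iota\rho=\varphi=\iota'\rho'.
\]

\begin{Lem}\label{lem:closed}
We have $(\rho')^{N'(h)}h=h$ for all $h\in H$.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:ends}, the ends of $W_h$ are $h$ and $\rho^{-1}\iota h=\varphi^{-1}h$. They agree with the ends of $W'_h$, so $(\rho')^{N'(\iota'h)-1}\iota'h=\varphi^{-1}h=(\rho')^{-1}\iota'h$. Now replace $h$ by $\iota'h$.
\end{proof}

The ribbon graph $\Gamma'=(H,\iota',\rho')$ is connected because $B$ is. By Lemmas~\ref{lem:basis}(1) and~\ref{lem:closed}, it becomes a Brauer graph on setting $m'(v)=N'(h)/\val(v)$ for any half-edge $h$ at $v$. The elements $a'_h$ satisfy the relations of $A_{\Gamma'}$, except for the scalars in $\omega'_h=q'_h\omega'_{\iota'h}$. Our next task is to remove these scalars.

\subsection{Band modules and symmetry}

Let $\Lambda$ be an algebra with a frame such that $\rho^{N(h)}h=h$ for all $h$. We have in mind both $A$ and $B$. A \emph{tour} of length $l\geq1$ is a sequence $w=(h_i,j_i)_{i\in\mathbb Z/l}$ with
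\[
0<j_i<N(h_i),\qquad \iota h_{i+1}=\rho^{j_i}h_i.
\]
It follows a closed edge path in the ribbon graph, whose $i$-th step runs along $\bar h_i$ from $r(\iota h_i)$ to $r(h_i)$. Every nontrivial cyclically reduced closed edge path arises from a tour. Put $q(w)=\prod_iq_{h_i}$ and $w^+=(h_{i+1},j_{i+1})_i$.

The paths $u_i=p_{h_i,j_i}$ and $u_i^*=p_{\iota h_{i+1},N(h_i)-j_i}$ satisfy
\begin{equation}\label{eq:zigzag}
u_{i-1}u_i=0,\qquad u_i^*u_{i-1}^*=0,\qquad u_iu_i^*=\omega_{h_i}=q_{h_i}u^*_{i-1}u_{i-1}.
\end{equation}
A tour of even length $2s$ defines the cyclic string
\[
b(w)=u_0(u_1^*)^{-1}u_2(u_3^*)^{-1}\cdots u_{2s-2}(u^*_{2s-1})^{-1}.
\]
Splitting a cyclic string into maximal direct and inverse parts shows that $w\mapsto b(w)$ is a bijection from tours of even length, up to even shifts of the index, to cyclic strings, up to rotation. Call $w$ \emph{primitive} if $b(w)$ is not a proper power, that is, if $w$ is not a proper power of a tour of even length. Write $M(w,\lambda)=M(b(w),\lambda)$.

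\begin{Lem}\label{lem:syzygy}
For a tour $w$ of length $2s$ and $\lambda\in\mathrm{GL}_n(k)$,
\[
\Omega M(w,\lambda)\cong M\Big(w^+,\ (-1)^s\prod_{i\ \mathrm{even}}q_{h_i}^{-1}\cdot\lambda\Big).
\]
Hence $\Omega^2M(w,\lambda)\cong M(w,q(w)^{-1}\lambda)$.
\end{Lem}

\begin{proof}
Write $\lambda=\lambda_1\lambda_3\cdots\lambda_{2s-1}$. Let $P=\bigoplus_{i\text{ even}}(e_{h_i}\Lambda)^n$, and let $x_i$ be the column of standard generators of the $i$-th summand. By Lemma~\ref{lem:basis}(2), $M(w,\lambda)\cong P/K$, where $K$ is generated by the entries of the columns
\[
y_i=x_{i-1}u_{i-1}-\lambda_ix_{i+1}u_i^*\qquad(i\text{ odd}).
\]
For even $i$, \eqref{eq:zigzag} gives $y_{i-1}u_{i-1}=-\lambda_{i-1}x_iu_{i-1}^*u_{i-1}$ and $y_{i+1}u_i^*=x_iu_iu_i^*$. Therefore
\[
y_{i-1}u_{i-1}=-q_{h_i}^{-1}\lambda_{i-1}\,y_{i+1}u_i^*.
\]
These are the defining relations of the module $M^+$ on the right-hand side of the assertion, so $M^+$ maps onto $K$. This map is an isomorphism, because
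\[
\dim M(w,\lambda)+\dim M^+=n\sum_iN(h_i)=n\sum_{i\text{ even}}\big(N(h_i)+N(\iota h_i)\big)=\dim P.\qedhere
\]
\end{proof}

\begin{Lem}\label{lem:finite}
Suppose that $\mathrm{char}(k)\ne2$. In each dimension there are, up to isomorphism, only finitely many band modules $M$ over $A=A_\Gamma$ with $\Omega M\cong M$.
\end{Lem}

\begin{proof}
In a given dimension there are finitely many choices of a primitive tour $w$, of length $2s$ say, and of the size of a Jordan block $\lambda$. Let $\mu\in k^*$ be the eigenvalue of $\lambda$. As all $q_h$ equal $1$, we have $\Omega M(w,\lambda)\cong M(w^+,(-1)^s\lambda)$. Suppose that this module is isomorphic to $M(w,\lambda)$. Theorem~\ref{thm:BR} leaves two cases.

In the first case $w^+$ is an even shift of $w$ and $(-1)^s\mu=\mu$. Then the minimal period of $w$ is odd, and by primitivity it equals $s$. So $-\mu=\mu$, which is impossible. In the second case $(-1)^s\mu=\mu^{-1}$, which leaves at most two values of $\mu$.
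\end{proof}

\begin{Prop}\label{prop:BGA}
After rescaling the $a'_h$, we have $q'_h=1$ for all $h$. Hence $B\cong A_{\Gamma'}$, and the rescaled frame is the standard one.
\end{Prop}

\begin{proof}
Give an edge of $\Gamma'$, traversed from $r'(\iota'h)$ to $r'(h)$, the weight $q'_h$. As $q'_hq'_{\iota'h}=1$, multiplying weights defines a homomorphism $\chi:\pi_1(\Gamma')\to k^*$ on the fundamental group of the underlying graph. Its value on the path of a tour $w$ is $q'(w)$.

Band modules are the indecomposable objects without ends, so $F$ matches the band modules of $A$ with those of $B$. By Lemma~\ref{lem:syzygy}, those of $A$ are fixed by $\Omega^2$, and hence so are those of $B$. A cyclic string is never a rotation of its inverse. Thus Lemma~\ref{lem:syzygy} and Theorem~\ref{thm:BR} give $q'(w)=1$ for every primitive tour $w$ over $B$, and so for every tour of even length. Therefore $\chi$ is trivial on closed paths of even length.

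Suppose that $\chi\neq1$. Then $\mathrm{char}(k)\neq2$, the graph $\Gamma'$ has an odd cycle, and $\chi=-1$ on all closed paths of odd length. Let $w_0$ be a tour of minimal odd length $s$, and let $w=w_0^2$. The tour $w$ is primitive, $w^+$ is an even shift of $w$, and $\prod_{i\text{ even}}q'_{h_i}=q'(w_0)=-1$. By Lemma~\ref{lem:syzygy}, the $B$-modules $Y_\mu=M(w,\mu)$, $\mu\in k^*$, all satisfy $\Omega Y_\mu\cong Y_\mu$.

The $X_\mu=F^{-1}Y_\mu$ are thus infinitely many non-isomorphic band modules over $A$ fixed by $\Omega$. The top of $X_\mu$ has dimension
\[
\dim\sHom_B\big(Y_\mu,F(A/\rad A)\big)\le\dim Y_\mu\cdot\dim F(A/\rad A),
\]
and this bound does not depend on $\mu$. So the $X_\mu$ have bounded dimension, contrary to Lemma~\ref{lem:finite}.

Hence $\chi=1$, and there are $c_v\in k^*$, $v\in V(\Gamma')$, with $q'_h=c_{r'(\iota'h)}/c_{r'(h)}$. For each vertex $v$, choose one half-edge $h$ at $v$ and multiply $a'_h$ by an $m'(v)$-th root of $c_v$. This multiplies every $\omega'_h$ by $c_{r'(h)}$, after which $\omega'_h=\omega'_{\iota'h}$. We get a surjection $A_{\Gamma'}\to B$, and the dimensions agree by Lemma~\ref{lem:basis}(2).
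\end{proof}

\begin{Rem}
The action of $\Omega^2$ alone would not suffice. In characteristic different from $2$, the exterior algebra on two generators has a frame with all $q_h=-1$. Its band modules are fixed by $\Omega^2$, although it is not symmetric.
\end{Rem}

Rescaling does not change the modules $W'_h$. So from now on $B=A_{\Gamma'}$, both frames are standard, and $FW_h\cong W'_h$. In particular, the roles of $A$ and $B$ can be interchanged.

\subsection{The orbifold fundamental group}

Let $K_\Gamma$ be the $2$-complex obtained from $Q_\Gamma$ by attaching one disc for each $v\in V(\Gamma)$, along the closed path $\omega_h$ for a half-edge $h$ at $v$. Put $\Pi(\Gamma)=\pi_1(K_\Gamma)$. This is the orbifold fundamental group of the ribbon surface of $\Gamma$, with a cone point of order $m(v)$ at each vertex $v$.

\begin{Lem}\label{lem:Pi}
The group $\Pi(\Gamma)$ is the free product of a free group of rank $|E(\Gamma)|-|V(\Gamma)|+1$ and the cyclic groups $\mathbb Z/m(v)$, $v\in V(\Gamma)$.
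\end{Lem}

\begin{proof}
Consider the graph with vertex set $H$, an edge from $h$ to $\rho h$ for each $h$, and an edge joining $h$ and $\iota h$ for each edge $\bar h$ of $\Gamma$. Contracting the edges of the second kind gives $Q_\Gamma$. Contracting instead all but one of the edges in each $\rho$-cycle gives $\Gamma$ with an additional loop at each vertex. In both cases a forest is contracted. Under the resulting homotopy equivalence, the disc at $v$ is attached along the $m(v)$-th power of the additional loop at $v$.
\end{proof}

The next proof uses the covering of $A$ with group $\Pi(\Gamma)$, expressed as a grading. For coverings of Brauer graph algebras see \cite{GSS}. We do not need to lift the functor $F$ to this covering.

\begin{Prop}\label{prop:surj}
There is a surjective homomorphism $\Pi(\Gamma')\to\Pi(\Gamma)$.
\end{Prop}

\begin{proof}
{\it Step 1: Graded ends.}
Put $G=\Pi(\Gamma)$. A spanning tree of $Q_\Gamma$ assigns to each arrow $a_h$ an element $\gamma_h\in G$, and the product of these elements along any $\omega_h$ is $1$. So $\deg a_h=\gamma_h$ defines a $G$-grading of $A$. On $\wt H=G\times H$ define
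\[
\wt\iota(g,h)=(g,\iota h),\qquad\wt\varphi(g,h)=(g\gamma_h,\varphi h).
\]
These permutations commute with the left action of $G$. Consider the quiver whose vertices are the $\wt\iota$-orbits $[x]$, with an arrow $[x]\to[\wt\varphi x]$ for each $x\in\wt H$. It is the $1$-skeleton of the universal cover of $K_\Gamma$. It is therefore connected, so $\langle\wt\iota,\wt\varphi\rangle$ is transitive on $\wt H$.

The finite-dimensional $G$-graded $A$-modules form a Frobenius category. Let $\mathcal T$ be its stable category. Forgetting the grading is a triangle functor $\mathcal T\to\smod A$, and
\begin{equation}\label{eq:graded}
\sHom_A(X,Y)=\bigoplus_{g\in G}\Hom_{\mathcal T}(gX,Y),
\end{equation}
where $gX$ is the shift given by $(gX)_{gg'}=X_{g'}$. For $X\in\mathcal T$, we write $FX$ for the image under $F$ of the underlying ungraded object.

For $x=(g,h)$, let $W_x$ be $W_h$ graded with its top in degree $g$, and put $\Phi_x=\Hom_{\mathcal T}(W_x,-)$. The \emph{graded ends} of $X$ are the $x\in\wt H$, counted with multiplicity $\dim\Phi_x(X)$. By \eqref{eq:graded} they project to the ends of $X$. A string module can be graded by assigning degrees successively along the string. A free slot $h$ at a basis vector $z$ then gives the graded end $(\deg z,h)$. Thus the graded simple modules have graded ends $x,\wt\iota x$. Since $p_{\iota h,N(\iota h)-1}\,a_{\varphi^{-1}h}=\omega_{\iota h}$ has degree $1$, the graded ends of $W_x$ are $x$ and $\wt\varphi^{-1}x$.

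We have $\Omega W_x\cong W_{\wt\varphi x}$. So a triangle $M\to X\to X'\to\Omega^{-1}M$ in $\mathcal T$ gives exact sequences
\begin{equation}\label{eq:les}
\cdots\to\Phi_x(M)\to\Phi_x(X)\to\Phi_x(X')\to\Phi_{\wt\varphi x}(M)\to\Phi_{\wt\varphi x}(X)\to\cdots.
\end{equation}

\medskip
{\it Step 2: A second involution of $\wt H$.}
For each edge $\{h,\iota'h\}$ of $\Gamma'$, the preimage under $F$ of the corresponding simple $B$-module is a string module with ends $h$ and $\iota'h$. Fix a grading on each of these string modules, and let $\mathcal M$ be the set of all their shifts. Every element of $\wt H$ is a graded end of exactly one member of $\mathcal M$. Exchanging the two graded ends of each member defines an involution $\wt\iota'$ of $\wt H$, which lifts $\iota'$ and commutes with $G$. Put $\wt\rho'=\wt\iota'\wt\varphi$.

Let $0\neq X\in\mathcal T$. The module $FX$ has a simple submodule, so by \eqref{eq:graded} there is a nonzero morphism $u:M\to X$ in $\mathcal T$ with $M\in\mathcal M$. Complete it to a triangle
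\begin{equation}\label{eq:peel}
M\xrightarrow{u}X\xrightarrow{v}X'\to\Omega^{-1}M.
\end{equation}
The morphism $Fu$ is represented by an embedding of a simple module $S$ in $FX$. By Lemma~\ref{lem:stable}(3), $Fv$ is isomorphic to the quotient map $FX\to FX/S$. In particular, the length of $FX'$ is one less than that of $FX$.

\medskip
{\it Step 3: The group $\langle\wt\iota',\wt\varphi\rangle$ is transitive on $\wt H$.}
Let $O$ be an orbit, and put $d(X)=\sum_{x\in O}\dim\Phi_x(X)$. Then $d(M)\in\{0,2\}$ for $M\in\mathcal M$. Summing \eqref{eq:les} over $O$ gives an exact sequence of period three, so $d(M)+d(X)+d(X')$ is even. By \eqref{eq:peel} and induction on the length of $FX$, the number $d(X)$ is even for all $X\in\mathcal T$. Taking for $X$ the graded simple $A$-modules, we see that $O$ is stable under $\wt\iota$. Hence $O=\wt H$ by Step 1.

\medskip
{\it Step 4: If $y\in\wt H$ lies over $h_0\in H$, then $(\wt\rho')^{N'(h_0)}y=y$.}
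Put $x=\wt\iota'y$ and $n=N'(h_0)$. The module $FW_x\cong W'_{\iota'h_0}$ is uniserial of length $n$. Starting from $X_n=W_x$ and repeating \eqref{eq:peel}, we obtain triangles
\[
M_j\to X_j\to X_{j-1}\to\Omega^{-1}M_j\qquad(1\le j\le n)
\]
with $M_j\in\mathcal M$ and $X_0=0$. For $j\geq1$, the functor $F$ sends the composite $\eta_j:W_x\to X_j$ to the projection of $W'_{\iota'h_0}$ onto its quotient of length $j$. This projection is nonzero in $\smod B$, and the quotient is a string module. So $X_j$ has exactly two graded ends, and $0\neq\eta_j\in\Phi_x(X_j)$. Denote the graded ends of $X_j$ by $x$ and $y_j$. As $X_1\cong M_1$ and $X_n=W_x$, we have
\[
y_1=\wt\iota'x=y,\qquad y_n=\wt\varphi^{-1}x.
\]

Let $j\ge2$. Summing \eqref{eq:les} over $\wt H$ gives the periodic exact sequence
\[
\cdots\to\Phi(M_j)\to\Phi(X_j)\to\Phi(X_{j-1})\to\Phi(M_j)\to\cdots.
\]
All three spaces have dimension $2$, so all three maps have rank $1$. The map $\Phi(X_j)\to\Phi(X_{j-1})$ respects the decomposition indexed by $\wt H$ and sends $\eta_j$ to $\eta_{j-1}$. Its kernel therefore lies in the component $y_j$, and its cokernel in the component $y_{j-1}$. By \eqref{eq:les}, the graded ends of $M_j$ are $y_j$ and $\wt\varphi y_{j-1}$. This means that $y_j=\wt\rho'y_{j-1}$. Consequently
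\[
(\wt\rho')^ny=\wt\rho'y_n=\wt\iota'x=y.
\]

\medskip
{\it Step 5: Conclusion.}
Let $\wt Q'$ be the quiver whose vertices are the $\wt\iota'$-orbits $[x]'$, with an arrow $[x]'\to[\wt\varphi x]'$ for each $x\in\wt H$. The group $G$ acts freely on $\wt Q'$, since $\iota'$ has no fixed points, and the quotient is $Q_{\Gamma'}$. By Step 3, $\wt Q'$ is connected, so this Galois covering gives a surjection $\pi_1(Q_{\Gamma'})\to G$. By Step 4, all lifts of the paths $\omega'_h$ are closed. Hence the surjection factors through $\Pi(\Gamma')$.
\end{proof}

\subsection{Invariants of stable equivalence between Brauer graph algebras}

\begin{Prop}\label{prop:invariants}
The Brauer graphs $\Gamma$ and $\Gamma'$ satisfy conditions \textup{(1)--(4)} of Theorem~\ref{intro:main}.
\end{Prop}

\begin{proof}
The two graphs have the same set $H$ of half-edges and the same face permutation $\varphi$. So their numbers of edges and of faces agree, as do the perimeters of their faces.

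By Proposition~\ref{prop:surj}, applied to $F$ and to $F^{-1}$, there are surjections
\[
\Pi(\Gamma)\to\Pi(\Gamma')\to\Pi(\Gamma).
\]
A free product of finitely many cyclic groups is finitely generated and residually finite. By Mal'cev's theorem, every surjective endomorphism of such a group is injective \cite[Chapter IV]{LS}. Hence $\Pi(\Gamma)\cong\Pi(\Gamma')$.

In a free product, every finite subgroup is conjugate into a factor, and conjugates of different factors intersect trivially \cite[Chapter IV]{LS}. So by Lemma~\ref{lem:Pi}, the conjugacy classes of maximal nontrivial finite subgroups of $\Pi(\Gamma)$ correspond to the vertices $v$ with $m(v)>1$, and these subgroups have order $m(v)$. The abelianization of $\Pi(\Gamma)$ has rank $|E(\Gamma)|-|V(\Gamma)|+1$. It follows that $|V(\Gamma)|=|V(\Gamma')|$ and that the multi-sets of multiplicities agree.

Finally, $\Gamma$ is bipartite if and only if there is a function $\varepsilon:H\to\{\pm1\}$ with $\varepsilon(\iota h)=\varepsilon(\varphi h)=-\varepsilon(h)$ for all $h$. Given such an $\varepsilon$, formula \eqref{eq:dimh} shows that $\sum_h\varepsilon(h)\dim\Phi_h(M)=0$ for every $A$-module $M$. Take for $M$ the preimage of the simple $B$-module with ends $h$ and $\iota'h$. This gives $\varepsilon(\iota'h)=-\varepsilon(h)$, so $\Gamma'$ is bipartite. The converse follows by interchanging $A$ and $B$.
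\end{proof}

\begin{Thm}\label{thm:main}
Let $A=A_\Gamma\not\cong k[x]/(x^2)$ be a Brauer graph algebra and $B$ an algebra without semisimple summands. Then conditions \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem~\ref{intro:main} are equivalent. They imply that $B$ is symmetric and Morita equivalent to $A_{\Gamma'}$ for a Brauer graph $\Gamma'$ satisfying \textup{(1)--(4)}.
\end{Thm}

\begin{proof}
An algebra derived equivalent to a symmetric algebra is symmetric, and derived equivalent self-injective algebras are stably equivalent of Morita type \cite[Corollaries 5.3 and 5.5]{Ri2}. So (c) implies (b), and clearly (b) implies (a).

Assume (a). We may replace $B$ by its basic algebra. By Propositions~\ref{prop:BGA} and~\ref{prop:invariants}, $B\cong A_{\Gamma'}$ with $\Gamma'$ satisfying (1)--(4). If $\Gamma$ has at least two edges, Theorem~\ref{thm:OZ} gives (c). A Brauer graph with one edge is a loop or a segment, and it is determined up to isomorphism by its multi-set of multiplicities. So in the remaining case $\Gamma\cong\Gamma'$ and $A\cong B$.
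\end{proof}

\begin{Cor}\label{cor:two}
Stable equivalence and derived equivalence define the same equivalence relation on Brauer graph algebras. Stably equivalent local Brauer graph algebras are isomorphic.
\end{Cor}

\begin{proof}
If both algebras are isomorphic to $k[x]/(x^2)$, there is nothing to prove. Otherwise take for $A$ one which is not, and apply Theorem~\ref{thm:main} and its proof.
\end{proof}

\section{Some further remarks}\label{sec:remarks}

By a theorem of Linckelmann \cite{Lin}, connected non-simple self-injective algebras are Morita equivalent if some stable equivalence of Morita type between them preserves simple modules. For Brauer graph algebras, an arbitrary stable equivalence suffices.

\begin{Lem}\label{lem:simples}
Let $A\not\cong k[x]/(x^2)$ be a Brauer graph algebra and $B$ a basic algebra without semisimple summands. If an equivalence $F:\smod A\to\smod B$ sends simple modules to simple modules, then $A\cong B$.
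\end{Lem}

\begin{proof}
We use the notation of Section~\ref{sec:class}. Since $F$ preserves ends, Lemma~\ref{lem:ends} gives $\iota'=\iota$, and so $\rho'=\rho$. If $X$ has no projective summand and $S$ is a simple submodule of $X$, then $F(X/S)\cong FX/FS$ by Lemma~\ref{lem:stable}(3). By induction, $F$ preserves lengths. Applying this to the $W_h$ gives $N'=N$. Thus $\Gamma'=\Gamma$ as Brauer graphs, and $B\cong A$ by Proposition~\ref{prop:BGA}.
\end{proof}

For an algebra $B$, let $\mathcal S_B$ be the set of isomorphism classes of non-projective simple $B$-modules. Following \cite{CKL}, a \emph{simple-image} over $A$ is a set $F(\mathcal S_B)$, where $F:\smod B\to\smod A$ is a stable equivalence. Here $B$ can be taken basic and without semisimple summands. The simple-image is \emph{liftable} if $F$ can be chosen to be a stable equivalence of Morita type induced by a derived equivalence. The auto-equivalences of $\smod A$ act on the set of simple-images.

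\begin{Prop}\label{prop:orbits}
Let $A\not\cong k[x]/(x^2)$ be a Brauer graph algebra. The assignment $F(\mathcal S_B)\mapsto B$ is a bijection from the set of orbits of simple-images over $A$ to the set of isomorphism classes of Brauer graph algebras derived equivalent to $A$. Each orbit contains a liftable simple-image.
\end{Prop}

\begin{proof}
By Theorem~\ref{thm:main}, $B$ is a Brauer graph algebra derived equivalent to $A$, and every such algebra occurs. Suppose that $TF(\mathcal S_B)=F'(\mathcal S_{B'})$ for an auto-equivalence $T$. Then $(F')^{-1}TF$ preserves simple modules, so $B\cong B'$ by Lemma~\ref{lem:simples}. Conversely, if $B=B'$, then $F'F^{-1}$ carries $F(\mathcal S_B)$ to $F'(\mathcal S_B)$. This proves that the assignment is a well-defined bijection. Taking for $F'$ the stable equivalence induced by a standard derived equivalence \cite{Ri2} gives a liftable member of the orbit.
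\end{proof}

\begin{Rem}
(1) Theorem~\ref{thm:main} asserts that a derived equivalence exists. It cannot be strengthened to say that the given stable equivalence lifts, since this already fails for some stable auto-equivalences of Morita type \cite[Example 6.4]{LL}.

(2) For non-symmetric self-injective special biserial algebras we have proved closure under stable equivalence. We do not determine whether two such algebras with $k$-linearly equivalent stable categories are derived equivalent.
\end{Rem}

\end{document}
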